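\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Harper's theorem for the Ising model]{An asymptotic form of Harper's theorem for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isoperimetric problem on the discrete cube when the uniform measure is replaced by a ferromagnetic Ising measure on $\mathbb{Z}^d$. We show that, at every temperature above the critical one, Hamming balls have asymptotically the smallest vertex boundary among all sets of a given measure. For neighborhoods whose radius is of the order of the fluctuations of the magnetization, the same holds in the whole phase diagram except for the critical point. In both cases the limiting profile is the Gaussian one and its constant is computed exactly. The second result extends to FKG measures with uniformly summable covariances.
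\end{abstract}

\maketitle

\section{Introduction and main results}

Harper's theorem \cite{Harper} says that, under the uniform measure on the discrete cube, no set has a smaller neighborhood than a Hamming ball of the same measure. It is the sharpest form of concentration of measure for independent fair bits. Its proofs rearrange a given set by compressions, and these use that all points have the same weight.

For interacting bits, such as the spins of the Ising model, compressions do not preserve the measure. Concentration and isoperimetric inequalities have been obtained by other means, see, e.g., Marton \cite{Marton}, Zegarli\'nski \cite{Zeg}, Chazottes et al.~\cite{CCKR,CGT}, and Chen, Chen, and Zhang \cite{CCZ}. These hold up to constants, and they leave open the question which Harper's theorem answers: which sets have the smallest boundary, and how small is it? We answer this question for the Ising model in the limit of large volume.

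Let $V$ be a finite set of $n$ sites and equip $\Omega:=\{0,1\}^V$ with the Hamming distance. For $A\subset\Omega$ and $r\geq0$ put
\[ A^r:=\{x\in\Omega:\dist(x,A)\leq r\},\qquad \partial A:=A^1\setminus A. \]
We write $\sigma_i$ for the coordinates, $M:=\sum_i\sigma_i$ for the \emph{magnetization}, and $B_k:=\{M\leq k\}$, $0\le k\le n$, for the \emph{Hamming balls} around the zero configuration. Given a probability $\mu$ on $\Omega$, we always set
\[ s^2:=\Var_\mu(M). \]
Let $\Phi$ be the standard normal distribution function and $I:=\Phi'\circ\Phi^{-1}$ the Gaussian isoperimetric profile, with $I(0)=I(1)=0$.

For $V\subset\mathbb{Z}^d$, $d\geq2$, the \emph{Ising measure} with inverse temperature $\beta\geq0$ and field $h\in\mathbb{R}^V$ is
\[ \mu(\sigma)\propto\exp\Big(\beta\sum_{\{i,j\}\subset V,\ |i-j|=1}\tau_i\tau_j+\sum_{i\in V}h_i\tau_i\Big),\qquad\tau_i:=2\sigma_i-1. \]
Boundary conditions are included, as they only change $h$ by at most $2d\beta$ per site. We denote the critical inverse temperature by $\beta_c$.

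\begin{theorem}[Vertex boundary]
\label{thm:vertex.intro}
Let $\beta<\beta_c$, $H<\infty$, and $\varepsilon>0$. There is $n_0$ such that, for every finite $V\subset\mathbb{Z}^d$ with $|V|\geq n_0$ and every field with $\max_i|h_i|\leq H$, the Ising measure satisfies
\begin{enumerate}[(i)]
\item $s\,\mu(\partial A)\geq I(\mu(A))-\varepsilon$ for every $A\subset\Omega$,
\item $|s\,\mu(\partial B_k)-I(\mu(B_k))|\leq\varepsilon$ for every $k$.
\end{enumerate}
\end{theorem}

Thus the smallest vertex boundary of a set of measure $a+o(1)$, $a\in(0,1)$, is $(1+o(1))I(a)/s$, and balls attain it. For larger neighborhoods we can go beyond the critical temperature. Let $\mu^+_{\beta,h}$ be the infinite volume plus state on $\mathbb{Z}^d$ with constant field $h\geq0$. Negative fields and the minus state are covered by symmetry.

\begin{theorem}[Neighborhoods]
\label{thm:nbhd.intro}
Let $(\beta,h)\neq(\beta_c,0)$ and let $\mu$ be the marginal of $\mu^+_{\beta,h}$ on a finite set $V\subset\mathbb{Z}^d$. Then, for all $a\in(0,1)$ and $t>0$,
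\begin{equation}
\label{eq:limit}
\lim_{|V|\to\infty}\ \min\big\{\mu(A^{ts}):\mu(A)\geq a\big\}=\Phi\big(\Phi^{-1}(a)+t\big),
\end{equation}
and the limit is the same if the minimum is restricted to the balls $B_k$.
\end{theorem}

\begin{remark}
No monotonicity or symmetry is required of the sets $A$, and the interaction enters the answer through the single number $s$. Along growing cubes in Theorem \ref{thm:nbhd.intro} one has $s^2\sim|V|\sum_x\Cov(\tau_0,\tau_x)/4$, so the sharp isoperimetric constant is given by the susceptibility. The theorem includes the coexistence region $\beta>\beta_c$, $h=0$, where Gaussian concentration bounds are known to fail \cite[Theorem 4.1]{CGT}. That failure is thus invisible for sets of fixed measure at distances of order $\sqrt{|V|}$.
\end{remark}

In the next section we prove both results for general classes of measures with the FKG property, see Theorems \ref{thm:nbhd} and \ref{thm:vertex}. We reveal the spins one at a time. Learning one spin perturbs the law of the others by a transport whose cost is the corresponding change of the conditional magnetization. The conditional probability of $A$ can then move, to leading order, by at most this cost times the measure of the boundary. The squared costs add up to the quadratic variation of the magnetization, which is asymptotically equal to $s^2$. A martingale form of Bobkov's inequality turns these one-step bounds into the Gaussian profile.

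\vspace{1em}
\noindent
{\bf Possible extensions and related literature.}
For biased product measures, balls are optimal among monotone sets, see Bollob\'as and Leader \cite{BL}. Bounds for arbitrary sets go back to Margulis \cite{Margulis} and Talagrand \cite{Talagrand}, see also \cite{BG}. For products of a finite metric space, Alon, Boppana, and Spencer \cite{ABS} found the logarithmic asymptotics at distances much larger than $\sqrt n$.

For the Ising model, Gaussian concentration holds for all $\beta<\beta_c$ \cite{CGT}, and stretched exponential concentration at very low temperature was proved in \cite{CCKR}. The closest results to ours are the Bobkov-type inequalities under strong mixing in \cite{Zeg}, and the Bobkov and Talagrand inequalities under a Dobrushin-type condition in \cite{CCZ}. Their constants depend on the mixing assumptions and they do not identify extremal sets. To our knowledge, the sharp constant was not known for any $\beta>0$.

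Several tools are borrowed. The function $\sqrt{I(f)^2+|\nabla f|^2}$ is Bobkov's \cite{Bobkov}, and its use along martingales is due to Capitaine, Hsu, and Ledoux \cite{CHL} and Barthe and Maurey \cite{BM}. Controlling martingale increments by couplings follows \cite{Marton,CCKR}. Revealing coordinates in random order is a standard localization \cite{CE}, used for isoperimetry on the cube in \cite{EKLM}. The covariance comparisons are in the spirit of Newman \cite{Newman}, and Theorem \ref{thm:nbhd} may be read as an isoperimetric strengthening of his central limit theorem, under the FKG lattice condition. The local limit argument is that of Dobrushin and Tirozzi \cite{DT}.

Three questions are not settled here. We do not know whether Theorem \ref{thm:vertex.intro} holds in the plus phase for $\beta>\beta_c$, since our proof needs correlations to decay under every conditioning. At the critical point in $d=2$ the magnetization has a non-Gaussian limit \cite{CGN}, so the balls have a different profile, and we do not know whether they remain optimal. Finally, our errors are additive, so that we obtain nothing for sets whose measure tends to zero.

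\section{Monotone version and proof of main results}

A strictly positive probability $\mu$ on $\Omega$ is called \emph{monotone} if it satisfies the FKG lattice condition $\mu(x\vee y)\mu(x\wedge y)\geq\mu(x)\mu(y)$. A \emph{pinning} of $\mu$ is its conditional law given the values of $\sigma_S:=(\sigma_i)_{i\in S}$ for some, possibly empty, $S\subset V$. We use the following standard facts, see \cite[Chapter 2]{Grimmett} and \cite{KR}. Pinnings and marginals of a monotone measure are monotone. Increasing functions have nonnegative covariance (the FKG inequality). Pinnings are stochastically increasing in the pinned values. Two stochastically ordered laws have an \emph{ordered coupling} $X\leq X'$.

Write $E$ for the expectation and $C_{ij}:=\Cov(\sigma_i,\sigma_j)\geq0$.

\begin{lemma}
\label{lem:cov}
Let $\mu$ be monotone, let $f,g$ be increasing, and let $S\subset V$.
\begin{enumerate}[(i)]
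\item Both $E[\Cov(f,g\,|\,\sigma_S)]$ and $\Cov(E[f|\sigma_S],g)$ lie in $[0,\Cov(f,g)]$.
\item If $|u(x')-u(x)|\leq f(x')-f(x)$ for all $x\leq x'$, then $\Var(u)\leq\Var(f)$.
\item If $u$ depends only on $\sigma_S$ and changes by at most $L$ when one spin is flipped, then $|\Cov(u,\sigma_i)|\leq L\sum_{j\in S}C_{ij}$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two terms in (i) add up to $\Cov(f,g)$. They are nonnegative by the FKG inequality, as $E[f|\sigma_S]$ is increasing. In (ii), the functions $f\pm u$ are increasing, so that $\Var(f)-\Var(u)=\Cov(f+u,f-u)\geq0$. In (iii), the functions $L\sum_{j\in S}\sigma_j\pm u$ are increasing.
\end{proof}

From now on fix a bounded nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(\kappa)\to0$ as $\kappa\downarrow0$. Set $\chi:=\sup\omega$ and $\bar\omega:=\omega\circ\omega$. Our summability condition is
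\begin{equation}
\label{eq:S}
\sum_{j\in V}\min\{C_{ij},\kappa\}\leq\omega(\kappa)\qquad\text{for all }i\in V\text{ and }\kappa>0.
\end{equation}
It implies that the row sums of $(C_{ij})$, and hence its operator norm, are at most $\chi$. In particular $s^2\leq\chi n$. Given $\kappa$, define the \emph{windows} $W_i:=\{i\}\cup\{j:C_{ij}>\kappa\}$. Then
\begin{equation}
\label{eq:windows}
j\in W_i\iff i\in W_j,\qquad|W_i|\leq R:=1+\chi/\kappa,\qquad\sum_{j\notin W_i}C_{ij}\leq\omega(\kappa).
\end{equation}

The next lemma is a discrete time version of the martingale argument of \cite{CHL,BM}, with room for errors. All probability spaces are finite.

\begin{lemma}
\label{lem:bobkov}
For every $\varepsilon>0$ there is $K_\varepsilon$ with the following property. Let $(m_k)_{k\leq N}$ and $(g_k)_{k\leq N}$ be martingales with values in $[0,1]$ and $[0,\infty)$, respectively, and deterministic initial values. Let $\theta_k,e_k\geq0$ be predictable and assume that
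\[ \Var(m_k\,|\,\mathcal{F}_{k-1})\leq\theta_kg_{k-1}^2+e_k\qquad\text{for }1\leq k\leq N. \]
Then, for every $\Theta>0$,
\[ I(m_0)\leq\sqrt{\Theta}\,g_0+E[I(m_N)]+P\Big(\sum_k\theta_k>\Theta\Big)+\varepsilon+K_\varepsilon\sum_kE\big[e_k+|m_k-m_{k-1}|^3\big]. \]
\end{lemma}
\begin{proof}
Choose $\eta\in(0,1/2)$ such that $J(x):=I(\eta+(1-2\eta)x)$ satisfies $|J-I|\leq\varepsilon/2$ on $[0,1]$. The function $J$ is smooth with values in $[I(\eta),1/2]$, and $II''=-1$ gives $JJ''\geq-1$. Write $E_{k-1}$ for the conditional expectation and $q_k:=E_{k-1}|m_k-m_{k-1}|^3$. By the inequality $y^2\geq2yz-z^2$ with $z=J(m_{k-1})$, and by Taylor's formula,
\[ \big(E_{k-1}J(m_k)\big)^2\geq J(m_{k-1})^2-\Var(m_k\,|\,\mathcal{F}_{k-1})-\|J'''\|_\infty q_k. \]
Set $\vartheta_k:=\theta_1+\dots+\theta_k$ and $\Psi_k:=(J(m_k)^2+\vartheta_kg_k^2)^{1/2}$. As $\vartheta_k$ is predictable, Jensen's inequality for the Euclidean norm yields
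\[ (E_{k-1}\Psi_k)^2\geq\big(E_{k-1}J(m_k)\big)^2+\vartheta_kg_{k-1}^2\geq\Psi_{k-1}^2-e_k-\|J'''\|_\infty q_k. \]
Since $\Psi_{k-1}\geq I(\eta)$, it follows that $E_{k-1}\Psi_k\geq\Psi_{k-1}-K_\varepsilon(e_k+q_k)$ with $K_\varepsilon:=(1+\|J'''\|_\infty)/I(\eta)$. By predictability, $T:=\max\{k\leq N:\vartheta_k\leq\Theta\}$ is a stopping time. Therefore
\[ J(m_0)-K_\varepsilon\sum_kE[e_k+q_k]\leq E[\Psi_T]\leq E[J(m_T)]+\sqrt{\Theta}\,g_0. \]
It remains to replace $J$ by $I$ and to note that $E[I(m_T)]\leq E[I(m_N)]+P(T<N)$.
\end{proof}

We now reveal the spins. Let $\mu$ be monotone with \eqref{eq:S}, and enumerate $V=\{1,\dots,n\}$ in an arbitrary way. Let $\mathcal{F}_k$ be generated by $\sigma_1,\dots,\sigma_k$, and denote conditional expectations and covariances by $E_k$ and $\Cov_k$. Put $p_k:=E_{k-1}\sigma_k$, $v_k:=p_k(1-p_k)$, and
\[ D_ku:=E[u\,|\,\mathcal{F}_{k-1},\sigma_k=1]-E[u\,|\,\mathcal{F}_{k-1},\sigma_k=0]=\Cov_{k-1}(u,\sigma_k)/v_k, \]
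so that $E_ku-E_{k-1}u=(\sigma_k-p_k)D_ku$. Note that $D_k\sigma_j\in[0,1]$. We split $D_kM=a_k+b_k$ into a near and a far part,
\[ a_k:=\sum_{j\in W_k}D_k\sigma_j\leq R,\qquad b_k:=\sum_{j\notin W_k}D_k\sigma_j. \]
Finally, $Q:=\sum_kv_k(D_kM)^2$ is the predictable quadratic variation of $(E_kM)_k$, and $E[Q]=s^2$.

\begin{lemma}
\label{lem:clock}
For every $\kappa>0$, we have
\[ \sum_kE[v_kb_k^2]\leq n\bar\omega(\kappa)\qquad\text{and}\qquad E|Q-s^2|\leq4s\sqrt{n\bar\omega(\kappa)}+7R^3s. \]
\end{lemma}
\begin{proof}
By the symmetry in \eqref{eq:windows},
\[ \sum_kE[v_kb_k^2]\leq\sum_{j,l}\sum_{k\notin W_j}E[v_k\,D_k\sigma_j\,D_k\sigma_l]. \]
We bound the inner sum in two ways. Its terms are nonnegative, and their sum over all $k$ equals $C_{jl}$ by orthogonality of martingale increments. Also, each term is at most $E[\Cov_{k-1}(\sigma_k,\sigma_j)]\leq C_{kj}$ by Lemma \ref{lem:cov}(i). Hence the inner sum is at most $\min\{C_{jl},\omega(\kappa)\}$, and \eqref{eq:S} gives the first claim.

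For the second claim put $Q':=\sum_kv_ka_k^2$. Then $0\leq Q-Q'\leq2\sum_kv_kb_kD_kM$, so that
\begin{equation}
\label{eq:QQ}
E[Q-Q']\leq2s\sqrt{n\bar\omega(\kappa)}
\end{equation}
by the Cauchy--Schwarz inequality. To estimate the variance of $Q'$, let $Z_k:=\sum_{j\in W_k}\sigma_j$ and $Y_k:=E_{k-1}Z_k$. We have $v_ka_k^2=u_k^2/v_k$ with $u_k:=\Cov_{k-1}(Z_k,\sigma_k)\in[0,Rv_k]$.

Take $x\leq x'$ in $\Omega$. An ordered coupling shows that the laws of $\sigma_{W_k}$ given $\mathcal{F}_{k-1}$, evaluated at $x$ and at $x'$, have total variation distance at most $\delta:=Y_k(x')-Y_k(x)$. Thus $v_k$ changes by at most $\delta$ and $u_k$ by at most $3R\delta$. On the convex set $\{v>0,\ 0\leq u\leq Rv\}$, the partial derivatives of $u^2/v$ in $u$ and $v$ are bounded by $2R$ and $R^2$. So $v_ka_k^2$ changes by at most $7R^2\delta$, and Lemma \ref{lem:cov}(ii) gives $\Var(Q')\leq49R^4\Var(\sum_kY_k)$.

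For $k\leq l$, Lemma \ref{lem:cov}(i) shows that $\Cov(Y_k,Y_l)=\Cov(Y_k,Z_l)\leq\Cov(Z_k,Z_l)$. Consequently
\[ \Var\Big(\sum_kY_k\Big)\leq\Var\Big(\sum_j|W_j|\sigma_j\Big)\leq R^2s^2. \]
We conclude by \eqref{eq:QQ} and $E|Q-s^2|\leq\Var(Q')^{1/2}+2E[Q-Q']$.
\end{proof}

We call a sequence of monotone measures \emph{admissible} if all of them satisfy \eqref{eq:S} with the same $\omega$, if $n\to\infty$, and if $n/s^2$ stays bounded. We suppress the index of the sequence, and limits are taken along it.

\begin{corollary}
\label{cor:clt}
For an admissible sequence, $E|Q/s^2-1|\to0$ uniformly over all enumerations, and $(M-EM)/s$ converges in law to a standard normal variable.
\end{corollary}
\begin{proof}
For the first claim let $n\to\infty$ and then $\kappa\downarrow0$ in Lemma \ref{lem:clock}. Let $\xi_k:=(\sigma_k-p_k)(a_k+b_k)$ be the increments of $(E_kM)_k$. If $|\xi_k|>2R$, then $b_k>a_k$. Hence
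\begin{equation}
\label{eq:lindeberg}
\sum_kE\big[\xi_k^21_{\{|\xi_k|>2R\}}\big]\leq4\sum_kE[v_kb_k^2]\leq4n\bar\omega(\kappa).
\end{equation}
This gives Lindeberg's condition, and the martingale central limit theorem \cite[Corollary 3.1]{HH} applies.
\end{proof}

The following one-step estimate bounds the effect of revealing a spin by the cost of transport times the average slope of the observable.

\begin{lemma}
\label{lem:chain}
Let $\varphi\in C^2(\mathbb{R})$ with $|\varphi'|,|\varphi''|\leq L$, let $F\colon\Omega\to\mathbb{R}$ be $1$-Lipschitz, and put $f:=\varphi(F/s)$ and $g:=|\varphi'(F/s)|$. Then $s|D_kf|\leq LD_kM$ and
\[ s|D_kf|\leq a_kE_{k-1}g+Lb_k+z_k, \]
where $z_k\geq0$ is predictable and $E[v_kz_k^2]\leq L^2R^3(1+2\chi)/s$.
\end{lemma}
\begin{proof}
The first bound is Lemma \ref{lem:cov}(iii) for the law given $\mathcal{F}_{k-1}$. Define $z_k:=(s|D_kf|-a_kE_{k-1}g-Lb_k)^+$. Then $z_k\leq La_k\leq LR$, so it suffices to show that $E[v_kz_k]\leq LR^2(1+2\chi)/s$.

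Condition on $\mathcal{F}_{k-1}$ and write $W:=W_k$. We construct an ordered coupling $X\leq X'$ of the laws given $\sigma_k=0$ and $\sigma_k=1$ in two stages. First take an ordered coupling of the marginals on $W$. Then, given $X_W\leq X'_W$, take an ordered coupling of the two corresponding pinnings. With $\bar g:=E[g\,|\,\mathcal{F}_{k-1},\sigma_W]$, this construction ensures that
\begin{equation}
\label{eq:twostage}
E[g(X)\,|\,X_W,X'_W]=\bar g(X).
\end{equation}
Let $\ell$ and $\ell'$ count the sites inside and outside $W$ at which $X$ and $X'$ differ. Their means are $a_k$ and $b_k$. Changing $X$ into $X'$ first on $W$ and then elsewhere, we obtain from Taylor's formula that
\[ s|f(X')-f(X)|\leq\ell\,g(X)+LR^2/s+L\ell'. \]
Take expectations and use \eqref{eq:twostage} and $\ell\leq R$. This gives
\[ z_k\leq LR^2/s+R\,E\big[|\bar g-E_{k-1}g|\,\big|\,\mathcal{F}_{k-1},\sigma_k=0\big]. \]
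As $v_k\leq1-p_k$, we get $E[v_kz_k]\leq LR^2/s+R\,E|\bar g-E_{k-1}g|$.

To bound the last term, reveal the remaining spins of $W$ one by one. If $\sigma_S$ is known and $\sigma_j$ is revealed, the conditional expectation of $g$ changes in $L^1$ by $2E|\Cov(g,\sigma_j\,|\,\sigma_S)|$. Since $g$ is $(L/s)$-Lipschitz, this is at most $2L\chi/s$ by Lemma \ref{lem:cov}(iii) and (i). There are at most $R$ such steps, and the claim follows.
\end{proof}

\begin{proposition}
\label{prop:bobkov}
Fix an admissible sequence and $\varphi\in C^2(\mathbb{R};[0,1])$ with bounded first and second derivatives. Then, uniformly over all $1$-Lipschitz functions $F$,
\[ I\big(E[\varphi(F/s)]\big)\leq E\big[I(\varphi(F/s))+|\varphi'(F/s)|\big]+o(1). \]
\end{proposition}
\begin{proof}
With the notation of Lemma \ref{lem:chain}, put $m_k:=E_kf$ and $g_k:=E_kg$. The conditional variance of $m_k$ is $v_k(D_kf)^2$. So the assumption of Lemma \ref{lem:bobkov} holds with
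\[ \theta_k:=(1+\varepsilon)\frac{v_k(D_kM)^2}{s^2},\qquad e_k:=2\Big(1+\frac1\varepsilon\Big)\frac{v_k(L^2b_k^2+z_k^2)}{s^2}. \]
Take $\Theta:=(1+\varepsilon)^2$. Then $P(\sum_k\theta_k>\Theta)\to0$ by Corollary \ref{cor:clt}. By Lemmas \ref{lem:clock} and \ref{lem:chain},
\[ \sum_kE[e_k]\leq2\Big(1+\frac1\varepsilon\Big)L^2\frac{n}{s^2}\Big(\bar\omega(\kappa)+\frac{R^3(1+2\chi)}{s}\Big). \]
Moreover $|m_k-m_{k-1}|\leq\min\{1,L|\xi_k|/s\}$, so \eqref{eq:lindeberg} gives
\[ \sum_kE|m_k-m_{k-1}|^3\leq n\Big(\frac{2LR}{s}\Big)^3+4L^2\frac{n}{s^2}\bar\omega(\kappa). \]
None of these bounds depends on $F$, and $g_0\leq L$. Let $n\to\infty$, then $\kappa\downarrow0$, and then $\varepsilon\downarrow0$.
\end{proof}

We arrive at the general form of Theorem \ref{thm:nbhd.intro}.

\begin{theorem}
\label{thm:nbhd}
For every admissible sequence and all $a\in(0,1)$ and $t>0$,
\[ \min\big\{\mu(A^{ts}):\mu(A)\geq a\big\}\to\Phi\big(\Phi^{-1}(a)+t\big), \]
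and the limit is the same if the minimum is restricted to the balls $B_k$.
\end{theorem}
\begin{proof}
Let $k$ be minimal with $\mu(B_k)\geq a$. As $B_k^{ts}=\{M\leq k+ts\}$, Corollary \ref{cor:clt} shows that $\mu(B_k^{ts})\to\Phi(\Phi^{-1}(a)+t)$.

For the lower bound, suppose that along a subsequence there are sets with $\mu(A)\geq a$ and $\mu(A^{ts})\leq a'<1$. We have to show that $\Phi^{-1}(a')-\Phi^{-1}(a)\geq t$. Fix $J\in\mathbb{N}$ and $\gamma:=t/J$. Passing to a further subsequence, we may assume that $\mu(A^{j\gamma s})\to u_j\in[a,a']$ for $0\leq j\leq J$.

Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\gamma,\infty)$, with $|\varphi'|\leq1+1/\gamma$. Then $I(\varphi)+|\varphi'|\leq(2+1/\gamma)1_{(0,\gamma)}$. Proposition \ref{prop:bobkov} with $F=\dist(\cdot,A)-j\gamma s$ therefore yields
\[ \min_{[u_j,u_{j+1}]}I\leq(2+1/\gamma)(u_{j+1}-u_j)\qquad\text{for }0\leq j<J. \]
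Put $y_j:=\Phi^{-1}(u_{j+1})-\Phi^{-1}(u_j)$ and $q:=\max\{|\Phi^{-1}(a)|,|\Phi^{-1}(a')|\}$. Since $\log\Phi'$ is $q$-Lipschitz on $[-q,q]$, we have $u_{j+1}-u_j\leq y_je^{qy_j}\min_{[u_j,u_{j+1}]}I$. Hence $1\leq(2+1/\gamma)y_je^{qy_j}$, which implies $y_j\geq\gamma e^{-q\gamma}/(1+2\gamma)$. Summing over $j$ gives
\[ \Phi^{-1}(a')-\Phi^{-1}(a)\geq te^{-q\gamma}/(1+2\gamma), \]
and we let $J\to\infty$.
\end{proof}

For the vertex boundary, condition \eqref{eq:S} is not enough. If two fair spins agree with overwhelming probability and all others are independent, then $\{\sigma_1=\sigma_2=0\}$ has measure close to $1/2$ and a negligible boundary. We therefore fix $c\in(0,1/2]$ and $\Delta\geq1$, and let $\mathscr{M}$ be the class of all monotone measures, on cubes of any dimension, such that
\begin{enumerate}[(a)]
\item $\mu$ is a Markov random field for a graph on $V$ with degrees at most $\Delta$,
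\item $c\leq\mu(\sigma_i=1\,|\,\sigma_{V\setminus\{i\}})\leq1-c$ for all $i$,
\item every pinning of $\mu$ satisfies \eqref{eq:S}.
\end{enumerate}
A pinning of $\mu\in\mathscr{M}$, viewed as a measure on the free spins with the induced graph, belongs to $\mathscr{M}$ again. Also $\Var(\sigma_i)\geq c/2$ and hence $s^2\geq cn/2$. Thus every sequence in $\mathscr{M}$ with $n\to\infty$ is admissible.

The next lemma replaces the chain rule by an estimate of the flux through the boundary, in the manner of the Margulis--Russo formula. We write $\overline W$ for the union of $W$ and its neighbors in the graph.

\begin{lemma}
\label{lem:flux}
Let $\mu\in\mathscr{M}$, $i\in W\subset V$, and $r:=E[\sigma_i\,|\,\sigma_{V\setminus W}]$. There are functions $\rho^+,\rho^-\colon\Omega\to[0,c^{-|W|}]$ of $\sigma_{\overline W}$ such that $E[\rho^\pm]\leq\Cov(M,\sigma_i)$ and
\[ \pm E[1_A(\sigma_i-r)]\leq E[1_{\partial A}\,\rho^\pm]\qquad\text{for every }A\subset\Omega. \]
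\end{lemma}
\begin{proof}
Condition on $\sigma_{V\setminus W}$ and call the resulting law $\nu$. Let $X\leq X'$ be an ordered coupling of $\nu(\,\cdot\,|\,\sigma_i=0)$ and $\nu(\,\cdot\,|\,\sigma_i=1)$. By (a), its restriction to $W$ can be chosen to depend on the conditioning only through $\sigma_{\overline W\setminus W}$. Flip the sites at which $X$ and $X'$ differ in a fixed order. This gives a path $X=X^0\leq\dots\leq X^\ell=X'$. For $x$ consistent with the conditioning, put
\[ \rho^+(x):=\frac{r(1-r)}{\nu(x)}P\big(x\in\{X^0,\dots,X^{\ell-1}\}\big), \]
and define $\rho^-$ in the same way with $\{X^1,\dots,X^\ell\}$. By (b), $\nu(x)\geq c^{|W|}$. Further,
\[ E_\nu[\rho^\pm]=r(1-r)E[\ell]=\Cov_\nu(M,\sigma_i), \]
whose mean is at most $\Cov(M,\sigma_i)$ by Lemma \ref{lem:cov}(i).

Finally, $E_\nu[1_A(\sigma_i-r)]=r(1-r)E[1_A(X')-1_A(X)]$. If $X\notin A$ and $X'\in A$, then one of $X^0,\dots,X^{\ell-1}$ lies in $\partial A$. If $X\in A$ and $X'\notin A$, then one of $X^1,\dots,X^\ell$ does. This proves the claim under $\nu$, and we average over the conditioning.
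\end{proof}

For $\mu\in\mathscr{M}$ and $u\colon\Omega\to\mathbb{R}$ define
\[ \mathcal{N}(u):=\Big(\sum_i\frac{\Cov(u,\sigma_i)^2}{\Var(\sigma_i)}\Big)^{1/2}=\max\Big\{\Cov\Big(u,\sum_iw_i\sigma_i\Big):\sum_iw_i^2\Var(\sigma_i)=1\Big\}. \]
The following is the main estimate for the vertex boundary. The constant one in front of $\mathcal{N}(M)$ is what makes the final result sharp.

\begin{lemma}
\label{lem:key}
For every $\eta>0$ there is $L_\eta$ such that, for all $\mu\in\mathscr{M}$, $A\subset\Omega$, and $G\geq\mu(\partial A)$,
\[ \mathcal{N}(1_A)\leq\mathcal{N}(M)\,G+L_\eta\sqrt{G}+\eta,\qquad\max_i|\Cov(1_A,\sigma_i)|\leq L_\eta G+\eta. \]
Moreover, if $\Gamma_i$ denotes the connected component of $i$ in the graph, then
\[ \mathcal{N}(1_A)^2\leq\frac{\chi}{2c}\qquad\text{and}\qquad\mathcal{N}(1_A)^2\leq\frac{\sqrt\chi}{c}\,G\Big(\sum_ic^{-2|\Gamma_i|}\Big)^{1/2}. \]
\end{lemma}
\begin{proof}
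Let $r_i$ and $\rho_i^\pm$ be given by Lemma \ref{lem:flux} for the window $W_i$. Then
\begin{equation}
\label{eq:split}
\Cov(1_A,\sigma_i)=E[1_A(\sigma_i-r_i)]+\Cov(1_A,r_i).
\end{equation}
Lemma \ref{lem:cov}(iii), applied to the sign of $r_i-Er_i$, gives $E|r_i-Er_i|\leq2\omega(\kappa)$. Hence $|\Cov(u,r_i)|\leq\omega(\kappa)$ for every $u$ with values in $[0,1]$. In particular,
\[ |\Cov(1_A,\sigma_i)|\leq c^{-R}G+\omega(\kappa), \]
which is the second claim if $\kappa$ is small.

Next, fix $w$ with $\sum_iw_i^2\Var(\sigma_i)=1$, so that $|w|^2\leq2/c$. The functions $r_i$ are increasing. Applying Lemma \ref{lem:cov}(i) twice, we obtain
\[ 0\leq\Cov(r_i,r_j)\leq\Cov(r_i,\sigma_j)\leq\min\{C_{ij},\omega(\kappa)\}. \]
By \eqref{eq:S}, the covariance matrix of the $r_i$ has row sums at most $\bar\omega(\kappa)$. Therefore $\Var(\sum_iw_ir_i)\leq2\bar\omega(\kappa)/c$.

Put $\rho:=\sum_i|w_i|\rho_i^\pm$, where the $i$-th sign is that of $w_i$. By the Cauchy--Schwarz inequality, $E[\rho]\leq\mathcal{N}(M)$. Set $\tilde w_j:=\sum_{i:\,j\in\overline W_i}|w_i|$. Lemma \ref{lem:cov}(ii) applies to $u=\rho$ and $f=c^{-R}\sum_j\tilde w_j\sigma_j$. By \eqref{eq:windows}, each $\overline W_i$ has at most $(\Delta+1)R$ elements, and each $j$ lies in at most $(\Delta+1)R$ of these sets. It follows that
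\[ \Var(\rho)\leq c^{-2R}\chi|\tilde w|^2\leq2c^{-2R-1}\chi(\Delta+1)^2R^2. \]
Now \eqref{eq:split} and Lemma \ref{lem:flux} give
\begin{align*}
\Cov\Big(1_A,\sum_iw_i\sigma_i\Big)&\leq E[1_{\partial A}\,\rho]+\Cov\Big(1_A,\sum_iw_ir_i\Big)\\
&\leq\mathcal{N}(M)\,G+\sqrt{G\Var(\rho)}+\sqrt{\bar\omega(\kappa)/c}.
\end{align*}
Maximizing over $w$ proves the first claim, again for $\kappa$ small in terms of $\eta$.

The third claim follows from $\Var(1_A)\leq1/4$ and $\Var(\sum_iw_i\sigma_i)\leq2\chi/c$. For the last one, apply Lemma \ref{lem:flux} with $W=\Gamma_i$. Then $r$ is constant by (a), and so $|\Cov(1_A,\sigma_i)|\leq c^{-|\Gamma_i|}G$. Hence $\mathcal{N}(1_A)\leq\sqrt{2/c}\,G(\sum_ic^{-2|\Gamma_i|})^{1/2}$, and we multiply this by $\mathcal{N}(1_A)\leq\sqrt{\chi/(2c)}$.
\end{proof}

We can now prove the general form of Theorem \ref{thm:vertex.intro}.

\begin{theorem}
\label{thm:vertex}
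For every sequence in $\mathscr{M}$ with $n\to\infty$,
\[ \max_{A\subset\Omega}\big(I(\mu(A))-s\,\mu(\partial A)\big)\to0\qquad\text{and}\qquad\max_k\big|I(\mu(B_k))-s\,\mu(\partial B_k)\big|\to0. \]
\end{theorem}
\begin{proof}
The first maximum is nonnegative, as $A=\emptyset$ shows. Since $I\leq1$, we only need to consider sets with $s\,\mu(\partial A)\leq1$, and then $\mu(\partial A)\to0$. All estimates in steps (a) to (c) are uniform over such sets.

(a) We reveal the spins in a uniformly random order $\pi$, independent of $\sigma$. Let $\mathcal{G}_k$ be generated by $\pi_1,\dots,\pi_k$ and the spins at these sites. Let $U_k$ be the set of the other sites, $\nu_k$ the conditional law of $\sigma$ given $\mathcal{G}_k$, and $\mathcal{N}_k$ the functional $\mathcal{N}$ for this pinning. Then $m_k:=\nu_k(A)$ and $G_k:=\nu_k(\partial A)$ are martingales, and
\begin{equation}
\label{eq:random.var}
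\Var(m_{k+1}\,|\,\mathcal{G}_k)=\mathcal{N}_k(1_A)^2/(n-k).
\end{equation}
The boundary of the section of $A$ in $\{0,1\}^{U_k}$ is contained in the section of $\partial A$. So Lemma \ref{lem:key} applies to $\nu_k$ with $G=G_k$.

Let $Q$ be the quadratic variation of Lemma \ref{lem:clock} for the enumeration $\pi$, and put $\tilde Q:=\sum_{k<n}\mathcal{N}_k(M)^2/(n-k)$. The $(k+1)$-st term of $Q$ is $\mathcal{G}_{k+1}$-measurable and bounded by $2\chi^2/c$. Its conditional expectation given $\mathcal{G}_k$ is the corresponding term of $\tilde Q$. Thus $E[(Q-\tilde Q)^2]=O(n)$, and Corollary \ref{cor:clt} shows that $\tilde Q/s^2\to1$ in probability.

(b) Fix $\varepsilon,\eta>0$ and $0<\delta\leq c^2/(2e\Delta)$, and let $N:=\lceil(1-\delta)n\rceil$. By \eqref{eq:random.var} and Lemma \ref{lem:key}, we may apply Lemma \ref{lem:bobkov} up to time $N$ with $g_k:=sG_k$, $\Theta:=(1+\varepsilon)^2$, and
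\[ \theta_{k+1}:=(1+\varepsilon)\frac{\mathcal{N}_k(M)^2}{(n-k)s^2},\qquad e_{k+1}:=2\Big(1+\frac1\varepsilon\Big)\frac{L_\eta^2G_k+\eta^2}{n-k}. \]
By step (a), $P(\sum_k\theta_k>\Theta)\to0$. Lemma \ref{lem:key} also shows that $|m_{k+1}-m_k|\leq2(L_\eta G_k+\eta)/c$ and that \eqref{eq:random.var} is at most $\chi/(2c(n-k))$. Since $\sum_{k<N}1/(n-k)\leq1/\delta$ and $E[G_k]=\mu(\partial A)$, we find
\begin{align*}
&\sum_{k\leq N}E\big[e_k+|m_k-m_{k-1}|^3\big]\\
&\qquad\leq\frac{2(1+1/\varepsilon)}{\delta}\big(L_\eta^2\mu(\partial A)+\eta^2\big)+\frac{\chi}{c^2\delta}\big(L_\eta\mu(\partial A)+\eta\big).
\end{align*}
Letting $n\to\infty$ and then $\eta\downarrow0$, we conclude that
\begin{equation}
\label{eq:almost}
I(\mu(A))\leq s\,\mu(\partial A)+E[I(m_N)]+2\varepsilon+o(1).
\end{equation}

(c) We show that $E[I(m_N)]$ is small. Let $N\leq k<n$ and $u:=(n-k)/n\leq\delta$. A given set of $l$ sites is contained in $U_k$ with probability at most $u^l$. A given site lies in at most $(e\Delta)^l$ connected sets of size $l$. So the components $\Gamma_i$ of $U_k$ satisfy
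\[ E\Big[\sum_{i\in U_k}c^{-2|\Gamma_i|}\Big]\leq n\sum_{l\geq1}(e\Delta c^{-2}u)^l\leq2e\Delta c^{-2}(n-k). \]
These components depend only on $\pi$, whereas $E[G_k\,|\,\pi]=\mu(\partial A)$. Hence the last bound of Lemma \ref{lem:key} and Jensen's inequality give
\[ E[\mathcal{N}_k(1_A)^2]\leq K\mu(\partial A)\sqrt{n-k},\qquad K:=\sqrt{2e\Delta\chi}/c^2. \]
As $m_n=1_A$, it follows from \eqref{eq:random.var} that
\[ E[m_N(1-m_N)]=\sum_{k=N}^{n-1}\frac{E[\mathcal{N}_k(1_A)^2]}{n-k}\leq2K\sqrt{\delta n}\,\mu(\partial A)\leq2K\sqrt{2\delta/c}. \]
Moreover $I(x)\leq\sqrt{x(1-x)}$, because $I(x)$ is the covariance of a standard normal variable with the indicator of a half-line of measure $x$. Thus $E[I(m_N)]\leq(2K)^{1/2}(2\delta/c)^{1/4}$. Insert this in \eqref{eq:almost} and let $\varepsilon,\delta\downarrow0$ to obtain the first claim.

(d) It remains to treat the balls. Choose a set of at least $n/(\Delta+1)$ pairwise non-adjacent sites. Given all other spins, the spins at these sites are independent, with means in $[c,1-c]$. Since $s^2\leq\chi n$, there is a constant $c'>0$ such that
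\[ \big|E[e^{\mathrm{i}yM/s}]\big|\leq e^{-c'y^2}\qquad\text{for }|y|\leq\pi s. \]
Fourier inversion, Corollary \ref{cor:clt}, and dominated convergence now give
\[ \sup_{k\in\mathbb{Z}}\big|s\,\mu(M=k)-\Phi'\big((k-EM)/s\big)\big|\to0. \]
We have $\partial B_k=\{M=k+1\}$, and $\mu(B_k)-\Phi((k-EM)/s)\to0$ uniformly in $k$. As $I$ and $\Phi'$ are uniformly continuous and $I\circ\Phi=\Phi'$, the second claim follows.
\end{proof}

To return to the Ising model we use two known results. The first is the inequality of Ding, Song, and Sun \cite[Corollary 1.3]{DSS}: for a ferromagnetic Ising model on a finite graph with an arbitrary field, $\Cov(\tau_i,\tau_j)$ is at most the value of $E[\tau_i\tau_j]$ for the same model with zero field. The second is that, for $(\beta,h)\neq(\beta_c,0)$, the covariance of $\tau_0$ and $\tau_x$ under $\mu^+_{\beta,h}$ decays exponentially in $|x|$. For $\beta<\beta_c$ and $h=0$ this is due to Aizenman, Barsky, and Fern\'andez \cite{ABF}. The last remaining case was settled by Duminil-Copin, Goswami, and Raoufi, see \cite[Theorem 1.1 and the list following it]{DGR}.

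\begin{proof}[Proof of Theorem \ref{thm:vertex.intro}]
The Ising measure is monotone. It satisfies (a) with $\Delta=2d$ and (b) with $c=(1+e^{4d\beta+2H})^{-1}$. Every pinning is an Ising measure on a subset of $\mathbb{Z}^d$ with some field. By \cite{DSS} and Griffiths' inequality, its covariances satisfy $C_{ij}\leq\psi(i-j)$, where $\psi(x)$ is the covariance of $\sigma_0$ and $\sigma_x$ under $\mu^+_{\beta,0}$. Here we use that $\tau_0$ has mean zero for $\beta<\beta_c$. As $\psi$ is summable, (c) holds with $\omega(\kappa):=\sum_x\min\{\psi(x),\kappa\}$. So all measures in the statement belong to a single class $\mathscr{M}$, and Theorem \ref{thm:vertex} applies to every sequence of them with $|V|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbhd.intro}]
The marginal of $\mu^+_{\beta,h}$ on $V$ is strictly positive, and it is a limit of marginals of finite volume Ising measures. Hence it is monotone. By translation invariance $C_{ij}=\psi(i-j)$ for a function $\psi$ which is summable and satisfies $\psi(0)>0$. Thus \eqref{eq:S} holds with $\omega(\kappa):=\sum_x\min\{\psi(x),\kappa\}$, and $s^2\geq\psi(0)|V|$. Every sequence of such marginals with $|V|\to\infty$ is therefore admissible, and \eqref{eq:limit} follows from Theorem \ref{thm:nbhd}.
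\end{proof}

Finally, note that the lattice was used only to verify \eqref{eq:S}. For instance, Theorem \ref{thm:vertex} applies to Ising ferromagnets with bounded fields on arbitrary graphs of degree at most $\Delta$ whenever $(\Delta-1)\tanh\beta<1$. Indeed, by \cite{DSS} and Fisher's bound \cite{Fisher}, the covariances of every pinning are then dominated by sums of $(\tanh\beta)^{\text{length}}$ over self-avoiding walks. The walks of length at most $l$ from a given site reach at most $(\Delta+1)^l$ sites, and the total weight of the longer ones tends to zero as $l\to\infty$, uniformly over all such graphs.

\end{document}
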